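# Decomposing representations of the symmetric group by fixed vectors and orthogonal complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olver proved that a $d$-dimensional orthogonal representation of $S_n$, given by the matrices of the adjacent transpositions, can be decomposed into irreducibles in $O(n^2d^3+nd^4)$ operations. We give a short proof with the better bound $O(nd^3)$. The algorithm is a two-branch recursion: first pass to the vectors fixed by the next generator, then pass to the orthogonal complement of what was found. It solves no eigenvalue problem and uses no Jucys–Murphy elements. The only representation theory needed is complete reducibility and Young's matrices, which are the blocks of the required output.

## 1. The result

Let $\rho:S_n\to \mathrm O(d)$ be a representation on $V=\mathbb R^d$, given by the matrices $s_i=\rho(\tau_i)$, where $\tau_i=(i\ \ i{+}1)$ and $1\le i<n$. For a partition $\lambda\vdash n$, let $\rho_\lambda$ be the corresponding irreducible representation in Young's orthogonal form, and let $a_\lambda$ be its multiplicity in $\rho$. As in [8], we count exact real operations: arithmetic, comparisons and square roots.

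**Theorem.** *A deterministic algorithm computes, in $O(nd^3)$ operations, the partitions $\lambda$ with $a_\lambda>0$, their multiplicities $a_\lambda$, and a matrix $Q\in\mathrm O(d)$ such that*
$$
Q^\top\rho(g)\,Q=\bigoplus_{\lambda}\rho_\lambda(g)^{\oplus a_\lambda}\qquad\text{for all }g\in S_n .
$$

### Previous results

Olver [8] finds the partitions and multiplicities in $O(n^2d^3)$ operations, and $Q$ in a further $O(nd^4)$ operations. He remarks that randomisation would reduce the first bound to $O(nd^3)$. He observes $O(nd^3)$ for the full decomposition in experiments and leaves its proof open. I know of no later simplification of his proof or improvement of his bounds.

The earlier general methods do not give this theorem. Serre's projections [9] sum over the whole group, and Babai and Rónyai [2] work with groups given by their multiplication tables. Hymabaccus and Pasechnik [4] speed up the projections but, as explained in [8], do not give a fast way to find which partitions occur. Eigenspace methods for $S_n$ related to Olver's appear in [3] and [6].

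### What is new

The new ingredients are the recursion of Section 3 and its analysis. They prove both of Olver's bounds at once, with the same output blocks, and establish the $O(nd^3)$ complexity for the problem. The following table shows what is removed.

| Task | Proof in [8] | Proof here |
|---|---|---|
| Existence of an orthogonal $Q$ | Schur's lemma, Gram matrices and Cholesky factors | Polar decomposition |
| Partitions and multiplicities | Build the Jucys–Murphy matrices, quote their joint spectrum, diagonalise them simultaneously and decode content vectors | Two kernel computations per call, justified by Lemma 1 |
| Separating equivalent copies | Solve a Kronecker-product system, prove that its solutions are orthogonal and determine their zero pattern | Rearrange Young's formula, in Lemma 2 |

Two classical ideas motivate the algorithm. One is the triangularity of the permutation modules on Young subgroups (Young's rule; see [5]). We do not invoke it, since Lemma 1 proves directly what we need. The other is to find one vector in each irreducible copy and generate the rest from the known matrices. This is the usual way to compute Clebsch–Gordan coefficients; see [3] for $S_n$ and [1] for $\mathrm{SU}(N)$.

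## 2. Young's orthogonal form

A *standard tableau* of shape $\lambda\vdash n$ is a filling of the Young diagram of $\lambda$ by $1,\dots,n$ that increases along rows and down columns. The *reading order* of the boxes is row by row from the top, left to right in each row. The *row tableau* $R_\lambda$ has the entries $1,\dots,n$ in reading order.

For a standard tableau $T$, let $c_T(i)$ be the column number minus the row number of the box containing $i$. Put
$$r=r(T,i)=c_T(i+1)-c_T(i),$$
and let $T^i$ be $T$ with $i$ and $i+1$ exchanged. If $i$ and $i+1$ share a row then $r=1$, and if they share a column then $r=-1$. Otherwise $|r|\ge2$ and $T^i$ is standard.

Let $S^\lambda$ be the Euclidean space with an orthonormal basis $(e_T)$ indexed by the standard tableaux of shape $\lambda$. Young's theorem ([5, §3.4]; see also [7]) says that
$$
\rho_\lambda(\tau_i)\,e_T=r^{-1}e_T+\sqrt{1-r^{-2}}\;e_{T^i} \tag{1}
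$$
defines an orthogonal representation on $S^\lambda$, and that these are the irreducible real representations of $S_n$, each listed once up to equivalence. The last term of (1) is absent when $r=\pm1$.

By complete reducibility, there is an invertible matrix $M$ with $\rho(g)M=M\sigma(g)$ for all $g$, where $\sigma=\bigoplus_\lambda\rho_\lambda^{\oplus a_\lambda}$. Both representations are orthogonal, so $M^\top M$ commutes with $\sigma$. Hence the orthogonal matrix $M(M^\top M)^{-1/2}$ also intertwines them. We may therefore identify $V$ isometrically with the orthogonal sum
$$
V=\bigoplus_{\lambda}V_\lambda,\qquad V_\lambda=\mathbb R^{a_\lambda}\otimes S^\lambda=\bigoplus_{T\text{ of shape }\lambda}V_T,\qquad V_T=\mathbb R^{a_\lambda}\otimes e_T .
$$
This identification is used only in the analysis. The algorithm does not know it.

A *Young basis* of $V_\lambda$ is a basis $(u_j\otimes e_T)_{j,T}$, ordered first by $j$ and then by $T$, where $(u_j)$ is any orthonormal basis of $\mathbb R^{a_\lambda}$. It is orthonormal, and $S_n$ acts in it by $\rho_\lambda^{\oplus a_\lambda}$. Our task is thus to find a Young basis of every nonzero $V_\lambda$.

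## 3. The algorithm

Let $\mu=(\mu_1,\dots,\mu_\ell)$ be a sequence of positive integers with sum $|\mu|\le n$. We can add a box to its last row or start a new row:
$$
\mu^{\to}=(\mu_1,\dots,\mu_{\ell-1},\mu_\ell+1),\qquad \mu^{\downarrow}=(\mu_1,\dots,\mu_\ell,1).
$$

The following procedure takes $\mu$ and a subspace $W\subseteq V$, stored as an orthonormal basis. It returns a matrix with $d$ rows.

> **Split**$(\mu,W)$. Put $i=|\mu|$.
>
> 1. If $W=0$, return the matrix with no columns.
> 2. If $i=n$, report the partition $\mu$ with multiplicity $\dim W$. Extend the basis of $W$ to a Young basis by formula (2) below, and return it.
> 3. $Q_1\leftarrow\textbf{Split}\big(\mu^{\to},\ W\cap\ker(s_i-I)\big)$.
> 4. $Q_2\leftarrow\textbf{Split}\big(\mu^{\downarrow},\ W\cap\ker Q_1^\top\big)$.
> 5. Return $[\,Q_1\mid Q_2\,]$.

The output is $Q=\textbf{Split}((1),V)$.

## 4. Proof of the theorem

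Let $\mu=(\mu_1,\dots,\mu_\ell)$ and $i=|\mu|$. Say that a partition $\lambda\vdash n$ *extends* $\mu$ if its first $i$ boxes in reading order form $\mu$. This means that $\lambda_j=\mu_j$ for $j<\ell$ and $\lambda_\ell\ge\mu_\ell$. If $i<n$, the partitions extending $\mu$ fall into two disjoint classes: those extending $\mu^\to$ and those extending $\mu^\downarrow$.

Let $\mathcal T_\mu$ be the set of standard tableaux whose shape extends $\mu$ and whose first $i$ entries in reading order are $1,2,\dots,i$. Define
$$
W_\mu=\bigoplus_{T\in\mathcal T_\mu}V_T,\qquad\qquad U_\mu=\bigoplus_{\lambda\text{ extends }\mu}V_\lambda .
$$
We will see that the call labelled $\mu$ receives $W_\mu$ and returns a basis of $U_\mu$. Note that $W_{(1)}=U_{(1)}=V$.

**Lemma 1.** *If $i=|\mu|<n$, then*
$$
W_\mu\cap\ker(s_i-I)=W_{\mu^\to}\qquad\text{and}\qquad W_\mu\cap (U_{\mu^\to})^\perp=W_{\mu^\downarrow}.
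$$

*Proof.* In a tableau $T\in\mathcal T_\mu$, the entries $1,\dots,i$ fill the first $\ell-1$ rows and the first $\mu_\ell$ boxes of row $\ell$. So there are only two possible places for $i+1$.

- It is immediately to the right of $i$. This happens exactly when $T\in\mathcal T_{\mu^\to}$, and then $r(T,i)=1$.
- It starts row $\ell+1$. Then $r(T,i)=-\mu_\ell<0$.

By (1), $s_i$ fixes every vector of $W_{\mu^\to}\subseteq W_\mu$. Conversely, let $v=\sum_{T\in\mathcal T_\mu}v_T$ with $v_T\in V_T$. Exchanging $i$ and $i+1$ moves $i$, so it takes every member of $\mathcal T_\mu$ out of $\mathcal T_\mu$. Hence, by (1), the $V_T$-component of $s_iv$ is $v_T/r(T,i)$ for each $T\in\mathcal T_\mu$. If $s_iv=v$, this forces $v_T=0$ whenever $r(T,i)<0$, so $v\in W_{\mu^\to}$.

The space $W_\mu\cap(U_{\mu^\to})^\perp$ is the sum of the $V_T$ with $T\in\mathcal T_\mu$ whose shape extends $\mu^\downarrow$. Such a $T$ has no box to the right of $i$, so $i+1$ starts row $\ell+1$. These tableaux are therefore exactly the members of $\mathcal T_{\mu^\downarrow}$. ∎

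**Lemma 2.** *Let $\lambda\vdash n$ with $a_\lambda>0$. Then $\dim W_\lambda=a_\lambda$, and any orthonormal basis of $W_\lambda$ can be extended to a Young basis of $V_\lambda$ in $O(nd^2\dim V_\lambda)$ operations.*

*Proof.* Since $\mathcal T_\lambda=\{R_\lambda\}$, the given basis has the form $(u_j\otimes e_{R_\lambda})_j$ for an orthonormal basis $(u_j)$ of $\mathbb R^{a_\lambda}$. We want all the vectors $b_{j,T}=u_j\otimes e_T$. Whenever $T$ and $T^i$ are standard, (1) gives
$$
b_{j,T^i}=\frac{s_i\,b_{j,T}-r^{-1}\,b_{j,T}}{\sqrt{1-r^{-2}}},\qquad r=r(T,i). \tag{2}
$$

These exchanges connect every standard $T$ of shape $\lambda$ to $R_\lambda$. Indeed, if $T\ne R_\lambda$, the sequence of row numbers of $1,\dots,n$ is not weakly increasing, so some $i+1$ lies in an earlier row than $i$. These two entries cannot share a column. So $T^i$ is standard, and its sequence of row numbers is lexicographically smaller.

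Now run a breadth-first search from $R_\lambda$, applying (2) for all $j$ whenever a new tableau is reached. This produces every $b_{j,T}$, at a cost of $O(d^2)$ per vector.

For the search itself, store a tableau as the list of positions of $1,\dots,n$. There are at most $d$ standard tableaux of shape $\lambda$, because $a_\lambda>0$. At each one, finding the allowed exchanges costs $O(n)$. Comparing its at most $d$ neighbours with all tableaux already found costs $O(nd^2)$. ∎

**Correctness.** We prove the following claim by downward induction on $i=|\mu|$.

> Split$(\mu,W_\mu)$ reports exactly the pairs $(\lambda,a_\lambda)$ with $\lambda$ extending $\mu$ and $a_\lambda>0$, and returns Young bases of these $V_\lambda$ side by side. All its subcalls have the form Split$(\nu,W_\nu)$.

If $W_\mu=0$, there are no such pairs, because $R_\lambda\in\mathcal T_\mu$ for every $\lambda$ extending $\mu$.

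If $W_\mu\ne0$ and $i=n$, then some partition extends $\mu$, and it must be $\mu$ itself. Lemma 2 gives the claim.

Otherwise, by Lemma 1, line 3 calls Split$(\mu^\to,W_{\mu^\to})$. By induction, the columns of $Q_1$ span $U_{\mu^\to}$. By Lemma 1 again, line 4 calls Split$(\mu^\downarrow,W_{\mu^\downarrow})$. By induction, the two calls together handle every partition extending $\mu$ exactly once.

This proves the claim. The case $\mu=(1)$ shows that the output is correct.

**Cost.** Consider a call with $i<n$ and $w=\dim W_\mu\ge1$. Let $B$ be the $d\times w$ matrix of its basis. Lines 3 and 4 each compute $W_\mu\cap\ker A$ for a matrix $A$ with at most $d$ rows. To do so, form $AB$, find a basis matrix $N$ of its kernel by Gaussian elimination, and apply Gram–Schmidt to $BN$. This costs $O(d^2w)$.

The same bound covers line 5 and any subcall that stops at line 1. The label $\mu$ is updated in place at constant cost.

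For fixed $i$, the sets $\mathcal T_\mu$ with $|\mu|=i$ are disjoint, so
$$
\sum_{|\mu|=i}\dim W_\mu\le d .
$$
Each of the levels $i=1,\dots,n-1$ therefore costs $O(d^3)$. By Lemma 2, level $n$ costs $O\big(nd^2\sum_\lambda\dim V_\lambda\big)=O(nd^3)$. The total is $O(nd^3)$, and the theorem is proved. ∎

## 5. An example

In the running example of [8], $S_4$ acts on $\mathbb R^6$. The generator $s_i$ exchanges coordinates $i$ and $i+1$, and also exchanges coordinates $5$ and $6$.

1. The calls labelled $(1),(2),(3),(4)$ receive spaces of dimensions $6,4,3,2$. The last is spanned by $(1,1,1,1,0,0)$ and $(0,0,0,0,1,1)$, so $a_{(4)}=2$.

2. The call $(3,1)$ receives the orthogonal complement of this plane in $W_{(3)}$. It is spanned by $(1,1,1,-3,0,0)/\sqrt{12}$, so $a_{(3,1)}=1$. Formula (2), with $(i,r)=(3,-3)$ and then $(2,-2)$, produces
$$(1,1,-2,0,0,0)/\sqrt6\qquad\text{and}\qquad(1,-1,0,0,0,0)/\sqrt2 .$$

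3. The call $(2,1)$ receives $0$.

4. The call $(1,1)$ receives the line spanned by $(0,0,0,0,1,-1)$. Every $s_i$ acts on it by $-1$, so it is passed down unchanged, and $a_{(1,1,1,1)}=1$.

Up to order and normalisation, these six vectors are the columns of the matrix $Q$ displayed in the introduction of [8].

## References

[1] A. Alex, M. Kalus, A. Huckleberry and J. von Delft, A numerical algorithm for the explicit calculation of SU(N) and SL(N,ℂ) Clebsch–Gordan coefficients, *J. Math. Phys.* 52 (2011), 023507.

[2] L. Babai and L. Rónyai, Computing irreducible representations of finite groups, *Math. Comp.* 55 (1990), 705–722.

[3] J.-Q. Chen, J. Ping and F. Wang, *Group Representation Theory for Physicists*, 2nd ed., World Scientific, 2002.

[4] K. Hymabaccus and D. Pasechnik, Decomposing linear representations of finite groups, arXiv preprint, 2020.

[5] G. James and A. Kerber, *The Representation Theory of the Symmetric Group*, Addison-Wesley, 1981.

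[6] D. K. Maslen, M. E. Orrison and D. N. Rockmore, Computing isotypic projections with the Lanczos iteration, *SIAM J. Matrix Anal. Appl.* 25 (2004), 784–803.

[7] A. Yu. Okounkov and A. M. Vershik, A new approach to the representation theory of the symmetric groups. II, arXiv:math/0503040.

[8] S. Olver, Representations of the symmetric group are decomposable in polynomial time, arXiv:2211.12592.

[9] J.-P. Serre, *Linear Representations of Finite Groups*, Springer, 1977.
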